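# A short proof of determinism for the Ivanov-Pogodaev–Kanel-Belov complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ivanov-Pogodaev–Kanel-Belov construction of a finitely presented infinite nilsemigroup needs a finite deterministic colouring of a family of square complexes. We give a short construction of such a colouring. It covers the pasted parts of the complexes and retains all the information in the original colouring. The long case analysis is replaced by a check of three kinds of crossings of signals.

## 1. Known results and the theorem

The construction in [1–4] uses square complexes K₁, K₂, …. Each is obtained from the previous one by subdividing every tile (minimal square) and pasting in new pieces. When the vertices and the ends of edges are coloured, the *code* of a path is the sequence of colours along it.

The determinism theorem of Ivanov-Pogodaev and Kanel-Belov [2, Theorem 4.1] provides a colouring of all the Kₙ with one finite palette. For every tile pqrt, the code of pqr determines the code of ptr, unless pqr is a so-called dead pattern. Their proof examines the possible neighbourhoods of a tile one by one and takes more than a hundred pages.

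The simplest related proof I know is due to Ivanov-Pogodaev [5]. His theorem treats general planar substitutions, without pasting. It gives *weak* determinism: a vertex older than the other three need not be recovered.

A constant colouring is deterministic, so the content of such a theorem lies in what the colours record. We call the codes of [2] *IK codes*, and require our colouring to retain them. Throughout, "determines" means by a function that is the same for all n and all locations.

**Theorem.** *The vertices and edge ends of all the complexes Kₙ can be coloured with one finite palette so that:*

*(a) the code of a path determines its IK code;*

*(b) for every tile pqrt, the code of pqr determines the code of ptr.*

In [2, §6], only one of the two edges along which a piece is pasted may be non-flat (see §2 below). For that family, (b) has no exceptions. The possibility of dispensing with dead patterns is mentioned without proof in [2, §3].

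The definition in [4] can be read as allowing both edges to be non-flat. We cover that reading too. The only exception to (b) is then the turn at U in the dead pattern AUB, which [2] also excludes.

Our colouring is a refinement of the original one. We do not re-verify the unrefined palette or try to keep the number of colours small. We use only definitions from [1–5], and none of their lemmas.

**Method.** We tell each edge the states of its adjacent tiles, so that a corner knows its own tile. The two missing edges, however, also know their other neighbours. Storing that information as well would start an infinite regress.

Instead we send it along chains of opposite sides. Under subdivision each chain splits in two. One copy keeps the old signal and the other takes a new one. The copies cross often enough for each new signal to read what it needs from the preceding generation.

Hierarchical signals go back to Robinson, Mozes and Goodman-Strauss [6–8]. Deterministic versions on the square grid are due to Kari–Papasoglu and Le Gloannec–Ollinger [9, 10]. The collars in §3 follow Anderson–Putnam [11].

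## 2. The complexes

### Subdivision

A tile has corners NW, NE, SE, SW in clockwise order, and sides top, right, bottom, left. The subdivision σ halves the sides and adds three inner vertices and eight inner edges:

```
NW ------- U ------- NE
|        /   \        |
L ----- A     B ----- R
|        \   /        |
|          C          |
|      /       \      |
SW ------- D ------- SE
```

Here C is joined to A, B, SW and SE. The six *children*, each listed clockwise from its own NW corner, are

- a = (NW, U, A, L), b = (NE, R, B, U), c = (SW, L, A, C),
- d = (SE, C, B, R), m = (A, U, B, C), z = (SE, D, SW, C).

### Pasting

Let X₀ be one tile. The complex Xₙ₊₁ is σXₙ with finitely many tiles pasted on. A vertex has *age* 0 at the stage when it appears, age 1 at the next stage, and so on.

The top and left sides of a pasted tile are identified with two edges of σXₙ. Its SE corner and its other two sides, called *free*, are new. The two attaching edges satisfy:

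**(P)** They are halves of edges of Xₙ. They meet at a vertex of age 1, called the *core*. They are not adjacent sides of a tile of σXₙ.

In [1, 4] the tile is pasted one step later, already subdivided, along a path of length four. This is the same operation, with Kₙ₊₂ = σXₙ ⊂ Xₙ₊₁ and K₁ = X₀. It therefore suffices to colour the Xₙ. The choice of the top side is discussed at the end of §3.

### Sheets

The tile X₀ and the pasted tiles are *roots*. A root with its later subdivisions is a *sheet*, which is an oriented disc. The *address* of a tile is the word in a, b, c, d, m, z leading to it from its root.

A root and its new faces have the root's sheet as their *home*. Cells obtained by subdividing a cell inherit its home. We use two terms:

- A side of a tile T is *own* if it has the same home as T, and *foreign* otherwise. In the first case T is an *own tile* of that edge.
- An edge is *flat* at an endpoint v if it has the same home as v.

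An edge can lie in many tiles, but it has only one or two own tiles. If it has two, they induce opposite orientations on it.

The list of children gives the following facts.

**(F1)** Halves of top and left sides are top or left sides of a, b or c, and only a has two of them. So a foreign side is always a top or left side. A tile with two foreign sides has address aᵏ, and these sides meet at the core. We call this a *core corner*.

**(F2)** An NW or NE angle becomes one NW angle. An SE angle splits into two NW angles, and an SW angle into an NW and an SE angle. Hence degrees within a sheet are uniformly bounded. Also, no edge is the bottom side of two tiles, so interior vertices of a sheet have degree at least three.

### Strands

Passing from side to opposite side through the children of a tile gives four *strands*:

| From the half | Through | To the half |
|---|---|---|
| SW–L | c, m, b | NE–R |
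| L–NW | a, m, d | R–SE |
| NW–U | a, c, z | SE–D |
| U–NE | b, d, z | D–SW |

**Any two strands cross in exactly one child.** Two strands joining the same pair of sides cross in m or z. We call these children *twists*. Each strand contains exactly one twist.

Direct all edges so that opposite sides of each tile point both clockwise or both anticlockwise. To do this, choose such directions on X₀ and let halves inherit their directions. The directions of inner edges and free sides are then forced. There is no conflict, because the sense alternates along the three children of a strand.

Every edge now has a first and a second half. By the table, a strand joins either two first halves or two second halves. Call it an *heir strand* in the first case and a *new strand* in the second. The child where the two heir strands cross is the *heir child*.

## 3. The original colours evolve by finite rules

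We recall the definitions from [2, §4]. In a sheet, a *macro-edge* is a side of the root or an inner edge, together with its later subdivisions. Its type says which of the four sides or eight inner edges it is. The two sides of an inner macro-edge are distinguished.

Relative to each sheet containing it, a vertex v has the following finite data.

- Its *type* says which corner of the root it is, or which of A, B, C, or which sides of tiles it bisected.
- Its *level*, where defined, is its age, with all ages ≥ 2 identified.
- The edges at v have distinct *names*, fixed by their positions when they appear. The *port* of an edge e at v is its name in the home of e, with a hat if e is not flat at v.
- Its *environment* is fixed at birth. It is constant for a corner of the root. If v is born by subdividing a tile P, the environment is read from the macro-edge types on the tiles of the sheet that meet P, and from the edge names at the corners of P. This includes the "chains" of [2], whose tiles all contain the NW corner of P.

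There are two further data.

- The *information* of v consists of types, levels and environments of at most three *bosses*, relative to the home of v and to their own homes. The bosses are among the vertices U, SW, SE of the tile whose subdivision created the inner vertex v, or the inner macro-edge through v. The SE corner of a root has the SW corner as its boss. Other vertices have none.
- The *flag* of a pasted sheet consists of the type, environment and information of its core, and the ports of the two attaching edges. The initial sheet has a blank flag.

The IK code of a path lists the ports of its edges. For each vertex it lists the information, the flag of its home, and the type, level and environment relative to its home and to the homes of the adjacent path edges.

**Lemma 1.** *The cells of all Xₙ have a labelling λ by one finite alphabet such that:*

*(H1) the label of a cell determines the labels of its faces and, for a tile, the directions of its sides;*

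*(H2) the label of a cell determines the labels, at the next stage, of the cells into which it is subdivided;*

*(H3) the labels and directions of the attaching edges determine the label of a pasted root.*

*Moreover, λ(v) determines min(age(v), 2), and the labels and directions along a path determine its IK code.*

*Proof.* The *collar* of a tile T is the configuration of tiles of its sheet that meet T. We mark in it T, the names of corners, the directions and the macro-edge types. At the four corners of T we also record the type, level, environment and edge names relative to this sheet.

There are finitely many collars by (F2). Within a sheet, a tile meeting a child of T is a child of a tile meeting T. So the collar of T determines those of its children.

Give every cell the flag of its home. In addition:

- give a tile its collar;
- give an edge the collars of its own tiles, its position in them, and the information shared by vertices born on its macro-edge;
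- give a vertex its truncated age, its information, and its type, level and environment relative to its home.

Finally append to each label the labels and directions of the faces. This gives (H1) and the last assertion.

For (H2), collars evolve as described. Flags and existing information are inherited, with levels advanced. New information arises only inside a subdivided tile P and concerns its vertices U, SW, SE. Their data relative to the sheet of P come from the collar of P. Their data relative to their own homes come from the labels of the top side and of the two corners.

For (H3), all roots have the same collar up to directions. The new flag and the information of the SE corner are read from the attaching edges and their endpoints. ∎

In [4] the top side of a pasted tile is chosen by comparing the ages of the two macro-edges, then their types, and finally by the direction along a common macro-edge. The labels show all of this. In particular they show the order of the ages: the macro-edge passing through the core, if there is one, is oldest, and the other eligible ones were born with the core. Thus:

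**(T)** The labels and directions of the two attaching edges determine which is the top side.

We use nothing else about this choice. Any ties left open by the rule may be settled in any way consistent with (T).

## 4. States of tiles and data of edges

The *shape* of a tile records the directions of its sides and which sides are own. It determines the shapes of the children. We define two further labels of a tile T, both purely geometric.

- Let T′ be the ancestor four generations above T, or the root if that is nearer. The *position* α(T) consists of the shape of T′ and the word leading from T′ to T.
- Let T° be the nearest ancestor of T, possibly T itself, that is not an heir child. Following heir strands matches the sides of T with those of T°, preserving opposite pairs. The *instruction* ι(T) consists of α(T°) and this matching.

The *state* of T is s(T) = (λ(T), α(T), ι(T)).

There are finitely many states, and s(T) determines the states of the children. The state of a pasted root is determined by the labels and directions of its attaching edges. Let φ be the map on states that takes s(T) to the state of the child a. It has finitely many distinct powers.

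The *datum* δ(e) of an edge consists of three parts.

1. The label λ(e) and, for each own tile T, the state s(T) and the name of the side e in T.
2. For each end v of age k ≥ 1, the pair (λ(e°), φᵏ⁻¹). Here e° is the edge containing e at the stage when v had age 1. The entry is blank if there was no such edge.
3. If e is a free side of a pasted root, the datum of the opposite side.

The opposite side in part 3 is a half, so it has no part 3 of its own. Hence δ takes finitely many values.

**Lemma 2.**

*(i) The datum of an edge determines the data of its halves.*

*(ii) The state of a tile determines the data of the inner edges of its subdivision.*

*(iii) For a pasted root, its state and the datum of one side determine the datum of the opposite side.*

*(iv) Given the shape of T, the datum of a specified own side determines s(T). So do the data of any two specified adjacent sides.*

*Proof.* The own tiles of a half are children of the own tiles of the whole edge. The own tiles of an inner edge are children of the subdivided tile. Part 2 of the datum starts as (λ(e), id) when an end has age 1, and is afterwards updated by composing with φ. This gives (i) and (ii). Statement (iii) follows from part 3, since the ends of a free side have age 0.

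For (iv), the direction of an own side in T selects T among that edge's own tiles. If two adjacent sides are both foreign, then T has address aᵏ by (F1). Part 2 then supplies φᵏ and the labels of the attaching edges. These give s(T) = φᵏ(s(root)). ∎

## 5. Signals

### Messages

Let P be a tile of Xⱼ. Passing through opposite sides in σ²P gives *tracks*

e₀, Q₁, e₁, Q₂, …, Q₉, e₉,

where the Qᵢ are tiles and the edges e₀, e₉ lie in opposite sides E, E′ of P. Every edge of σ²P lies on exactly one track.

The tiles Q₄, Q₅, Q₆ form a strand in one child of P, so exactly one of them is a twist. Call it the *switch* of the track. Define the *message* ω(eᵢ) = (x, y) by:

- x = δ(E) before the switch, and x = δ(E′) after it;
- y = s(P) for 1 ≤ i ≤ 8, and y is blank for i = 0, 9.

This definition is symmetric under reversal of the track. An edge lying in E gets (δ(E), blank) from every tile containing E. So ω is well defined on σ²Xⱼ.

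The remaining edges of Xⱼ₊₂ belong to sheets pasted at stage j+1 or j+2. Extend ω to them from the attaching sides by copying across opposite sides. On X₀ and X₁ let ω be blank.

### Loads

We define a *load* γ(e) on every edge, by induction on the stage. Loads in X₀ are blank. A free side of a pasted root copies the load of the opposite side.

Now let Q be a tile of Xₙ with opposite sides e, e′. Each of the two strands of σQ joining these sides changes its load in at most one child.

The **heir strand** carries γ(e) up to the heir child, and γ(e′) after it.

The **new strand** carries first ω(e) and then ω(e′). A change is prescribed in two cases.

- If Q is the first or last tile of the track through e, e′, the load changes where the strand crosses the other new strand of σQ.
- Suppose Q is the switch of that track. It is a twist of its parent N, so exactly one of the two strands of σN through Q is new. Call this strand ν. The load changes where our strand crosses the heir strand of σQ that runs along ν.

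Otherwise ω(e) = ω(e′), and the load is constant.

The first half of e always gets γ(e), and the second half gets ω(e). So the definition agrees on all tiles containing e. Every load is blank or a message, so there are finitely many loads.

**Lemma 3.** *For every tile T, the instruction ι(T) and the loads on two specified adjacent sides determine the loads on all four sides.*

*Proof.* An heir child has the same four loads as its parent, under the matching of sides. By the definition of ι, we may therefore assume that T is not an heir child and that α(T) is known.

If T is a root, opposite sides have equal loads. Otherwise T is the crossing of two strands in its parent Q, and we know one load on each. The position α(T) says whether a change is prescribed at T. If none is, we copy the loads.

If a change is prescribed, let P be the grandparent of Q. Then α(T) gives the shape of P and the location of T in P. It also gives the location of P in its parent, if it has one. There are two cases.

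*Two new strands cross at T.* Neither first coordinate changes at T. Each second coordinate is s(P) or blank, as specified by α(T). So it suffices to find s(P).

The tile Q is an end tile of a track, next to a side E of P. The corresponding strand has x = δ(E). If E is own, Lemma 2(iv) gives s(P).

If E is foreign, then by (F1) the word leading from P to Q uses only a, b, c. It contains no twist, so the other track through Q joins the other pair of sides of P. The other strand therefore carries δ(F) for a side F adjacent to E, and α(T) says which. Lemma 2(iv) again gives s(P).

*A new strand crosses an heir strand at T.* Here Q is the switch of a track joining sides E, E′ of P. The heir strand has the same load on both sides of T, and the new strand has y = s(P) on both sides. We must find δ(E) and δ(E′), and we know one of them.

If P is a pasted root, use Lemma 2(iii). If P = X₀, both data are fixed constants.

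Otherwise let P* be the parent of P, and N the parent of Q. The heir strand carries a load of ν. This is the message on one of the two sides of N that ν joins.

Those two sides lie on a track of σ²P*. That track crosses P from E to E′ in three tiles, and N is the middle one. So N is its second, fifth or eighth tile. In each case both messages have y = s(P*). By Lemma 2(ii), this gives the datum of each of E, E′ that is an inner edge of σP*.

Suppose instead that E is half of a side E* of P*. Then N is the second tile of the track, counting from E*. Both messages have x = δ(E*), and Lemma 2(i) gives δ(E). The same argument applies to E′. ∎

## 6. Proof of the theorem

We first show that a corner identifies its tile's state without being told the shape.

**Lemma 4.** *Let e, f be adjacent sides of a tile T, meeting at q. Their data, and their directions at q, determine s(T) and which sides of T they are. If pasting along two non-flat edges is allowed, we exclude the turn at U in AUB.*

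*Proof.* The data contain the ports of e and f at q. If either edge is non-flat at q, choose the notation so that e is non-flat. Apply the following test, which uses only δ(e) and the port of f:

> Has e an own tile whose other side at q has the same port as f?

Suppose first that the corner is not a core corner, and let S be the sheet of T. If S is the home of q, all edges of S at q are own and flat.

Otherwise q lies on an attaching side of S and is not the core. It was born as the midpoint of an edge, and the foreign edges of S at q are parts of that edge. They are therefore flat, while the own edges of S at q are non-flat. At least one of e, f is own.

In both situations T is an own tile of e, and the edges of S at q have distinct ports. So T passes the test. A second own tile of e has a different other side at q, by (F2), and does not pass. Thus the test selects s(T) from δ(e), together with the positions of e and f.

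Now suppose the corner is a core corner and at least one attaching edge is flat. Then f is flat, and no other edge at q has its port. By (P), the attaching edges were not adjacent sides of a tile in the home of e. Subdivision does not make their parts at q adjacent. So the test fails.

Failure therefore identifies a core corner. Part 2 of the data gives the labels of the attaching edges, (T) says which is the top, and Lemma 2(iv) gives s(T).

Finally, allow core corners with two non-flat edges. Both then descend from edges born together with q. In a sheet other than the home of q, the own edges born with q are the pair UA, UB, or the single edge LA, or a single free side. Their ports are not used for later edges.

So the test can succeed at a core corner only if the ports of e, f are the hatted ports of UA and UB. For that pair of ports, always answer "core corner". This is wrong only at the excluded turn. ∎

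**The colouring.** Colour a vertex v by λ(v). For an edge e of Xₙ, let χ(e) be the ordered list of the loads on its eight parts in Xₙ₊₃. Colour the ends of e by (χ(e), tail) and (χ(e), head). The palette is finite and independent of n.

**Proof of (a).** The last of the eight parts is the second half of a quarter of e. Its load is the message on that quarter, namely (δ(e), blank). So χ(e) determines δ(e), and hence λ(e). Now apply Lemma 1.

**Proof of (b).** Let T be the tile pqrt. By Lemma 4, the code of pqr determines s(T) and the position of the path in T. This gives the colour of t, the directions of all four sides, and the instructions of all tiles of σ³T.

We know the loads along two adjacent sides of σ³T, and we recover the rest one tile at a time. For a single subdivision, use these orders:

| The known sides meet at | Order of the children |
|---|---|
| NW | a, c, m, b, d, z |
| NE | b, d, m, a, c, z |
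| SE | z, d, b, m, c, a |
| SW | z, c, a, m, d, b |

When a child's turn comes, two of its adjacent sides lie on the known sides or on earlier children. Applying the table recursively orders the tiles of σ³T with the same property.

Lemma 3 now determines every load in σ³T. In particular it determines χ(pt) and χ(tr), and so the code of ptr. ∎

## References

1. I. A. Ivanov-Pogodaev, A. Ya. Kanel-Belov, *Finitely presented nilsemigroups: complexes with the property of uniform ellipticity*, Izv. Math. 85:6 (2021), 1146–1180. arXiv:1912.01687.
2. I. A. Ivanov-Pogodaev, A. Ya. Kanel-Belov, *Deterministic coloring of a family of complexes*, Fundam. Prikl. Mat. 24:2 (2022), 37–180. arXiv:2007.02862, whose numbering we follow.
3. I. A. Ivanov-Pogodaev, *A semigroup of paths on a sequence of uniformly elliptic complexes*, Funktsional. Anal. i Prilozhen. 57:2 (2023), 41–74. arXiv:2206.11031.
4. I. A. Ivanov-Pogodaev, A. Ya. Kanel-Belov, *Construction of infinite finitely presented nilsemigroup (short version)*, arXiv:1912.01695.
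5. I. A. Ivanov-Pogodaev, *On the determinicity of paths on substitution complexes*, arXiv:2304.12246.
6. R. M. Robinson, *Undecidability and nonperiodicity for tilings of the plane*, Invent. Math. 12 (1971), 177–209.
7. S. Mozes, *Tilings, substitution systems and dynamical systems generated by them*, J. Analyse Math. 53 (1989), 139–186.
8. C. Goodman-Strauss, *Matching rules and substitution tilings*, Ann. of Math. 147 (1998), 181–223.
9. J. Kari, P. Papasoglu, *Deterministic aperiodic tile sets*, Geom. Funct. Anal. 9 (1999), 353–369.
10. B. Le Gloannec, N. Ollinger, *Substitutions and strongly deterministic tilesets*, CiE 2012, Lecture Notes in Comput. Sci. 7318.
11. J. E. Anderson, I. F. Putnam, *Topological invariants for substitution tilings and their associated C\*-algebras*, Ergodic Theory Dynam. Systems 18 (1998), 509–537.
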